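\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{Sharp bounds for the packing version of the generalized Nash-Williams conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $K_r$-packing of a graph is a family of edge-disjoint copies of $K_r$. In 2014 Yuster conjectured how large a $K_r$-packing is forced by minimum degree $\alpha n$ in an $n$-vertex graph. His conjecture extends the generalized Nash-Williams conjecture to all degrees above the Tur\'an threshold, and Delcourt and Postle recently proved it for triangles. For every $r\geq4$ we prove it whenever $\frac{1}{1-\alpha}\leq r-\frac2r$. For $r\geq6$ it is false once $\frac1{1-\alpha}$ passes $r+\frac{2}{r-3}$. We also determine, as $r\to\infty$, what happens next. For $\frac{24}{25}\leq c\leq1$, minimum degree $(1-\frac cr)n$ forces a $K_r$-packing covering a proportion $\frac12(1+\sqrt{1-c})^2-o(1)$ of the edges, and this is best possible. Thus the counterexamples of Delcourt, Henderson, Lesgourgues and Postle are asymptotically extremal in this range. Together the two results give the asymptotically optimal minimum degree for packing any fixed proportion of the edges below $72\%$.
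\end{abstract}

\section{Introduction}

Let $G$ be a graph with minimum degree $\delta(G)$, and let $r\geq3$. A {\em $K_r$-packing} of $G$ is a family of pairwise edge-disjoint copies of $K_r$ in $G$. It is a {\em $K_r$-decomposition} if it uses every edge. A {\em fractional $K_r$-packing} gives nonnegative weights to the copies of $K_r$ so that every edge receives total weight at most one. It is a {\em fractional $K_r$-decomposition} if equality holds at every edge. We write $\nu_r(G)$ for the largest size of a $K_r$-packing and $\nu_r^*(G)$ for the largest total weight of a fractional one. Let $\delta^*_{K_r}$ be the infimum of all $\alpha$ such that every large $n$-vertex graph with $\delta(G)\geq\alpha n$ has a fractional $K_r$-decomposition.

Nash-Williams \cite{NW} conjectured that minimum degree $\frac34n$ forces a $K_3$-decomposition of a large graph, subject to divisibility. The generalization to $K_r$, with $1-\frac1{r+1}$ in place of $\frac34$, goes back to Gustavsson \cite{Gus}. By the work of Barber, K\"uhn, Lo and Osthus \cite{BKLO} and of Glock, K\"uhn, Lo, Montgomery and Osthus \cite{GKLMO}, the asymptotic problem is to find $\delta^*_{K_r}$. Delcourt and Postle \cite{DP} have now proved Nash-Williams' conjecture. For larger cliques, Montgomery \cite{Mon} showed that $\delta^*_{K_r}\leq1-\frac1{100r}$, and Zhang and Ge \cite{ZG} showed that $\delta^*_{K_4}\leq\frac{31}{33}$. In the other direction, Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP} disproved the generalized conjecture for every $r\geq4$. Their graphs give $\delta^*_{K_r}\geq1-\frac{2\sqrt2-2+o(1)}{r}$, and they left open whether better constructions exist.

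These questions concern one point of a function. For $0<\alpha<1$, put
$$\pi_r(\alpha)=\liminf_{n\to\infty}\ \min\left\{\frac{\nu_r(G)}{n^2}:\ |V(G)|=n,\ \delta(G)\geq\alpha n\right\}.$$
This function is nondecreasing. It vanishes for $\alpha\leq1-\frac1{r-1}$, as the Tur\'an graph shows, and it equals $\frac{\alpha}{r(r-1)}$ for $\alpha>\delta^*_{K_r}$. The second fact uses the following theorem.

\begin{Theorem}[Haxell and R\"odl \cite{HR}]\label{thm:HR}
For every $r\geq3$ and $\varepsilon>0$, every graph $G$ on sufficiently many vertices $n$ satisfies $\nu_r(G)\geq\nu_r^*(G)-\varepsilon n^2$.
\end{Theorem}

Yuster \cite{Yus} gave lower bounds on $\pi_r$ and proposed the following packing version of the generalized Nash-Williams conjecture.

\begin{Conjecture}[Yuster \cite{Yus}]\label{conj:Y}
Let $r\geq3$. Then $\pi_r(\alpha)=\frac{\alpha}{r(r-1)}$ for $\alpha\geq1-\frac1{r+1}$, and
\begin{equation}\label{eq:Y}
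\pi_r(\alpha)=\frac12\left(\alpha-\frac{r-2}{r-1}\right)
\end{equation}
for $1-\frac1{r-1}<\alpha<1-\frac1{r+1}$.
\end{Conjecture}

Formula \eqref{eq:Y} asks for one new clique for each edge in excess of the Tur\'an number. The case $r=3$ is proved in \cite{DP}. For general $r$, Gy\H{o}ri \cite{Gyo} obtained asymptotically one clique per excess edge when the excess is $o(n^2)$, and Bai, He, Ma and Yan \cite{BHMY} studied the loss in this estimate. Balogh and Wigal \cite{BW} obtained asymptotically $\frac2r$ cliques per excess edge in every graph. Liu and Zeng \cite{LZ} obtained one clique per excess edge in large $K_{r+1}$-free graphs. To our knowledge, for $r\geq4$ the value of $\pi_r(\alpha)$ was not known for any $\alpha$ strictly between $1-\frac1{r-1}$ and $\delta^*_{K_r}$.

In this paper we determine $\pi_r$ on an interval for every $r\geq4$.

\begin{Theorem}\label{thm:A}
Let $r\geq4$ and $1-\frac1{r-1}\leq\alpha\leq1-\frac{r}{r^2-2}$. Every $n$-vertex graph $G$ with $\delta(G)\geq\alpha n$ satisfies
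$$\nu_r^*(G)\geq\frac12\left(\alpha-\frac{r-2}{r-1}\right)n^2 .$$
Consequently \eqref{eq:Y} holds for these $\alpha$.
\end{Theorem}

For example, minimum degree $\frac57n$ forces $(\frac1{42}-o(1))n^2$ edge-disjoint copies of $K_4$, and $\frac1{42}$ is sharp. For large $r$, Theorem \ref{thm:A} cannot be extended much. Its hypothesis reads $r-1\leq\frac1{1-\alpha}\leq r-\frac2r$, while for $r\geq6$ the graphs of \cite{DHLP} violate \eqref{eq:Y} whenever $r+\frac2{r-3}<\frac1{1-\alpha}<r+1$ (see Section \ref{sec:frac}). Our second theorem identifies the formula that takes over.

\begin{Theorem}\label{thm:B}
For every $c$ with $\frac{24}{25}\leq c\leq1$,
$$\lim_{r\to\infty}r^2\,\pi_r\!\left(1-\frac cr\right)=\frac{(1+\sqrt{1-c})^2}{2}.$$
\end{Theorem}

A packing that covers almost all edges of such a graph has about $n^2/r^2$ members. So the right-hand side is the proportion of the edges that can always be covered. It rises from $\frac12$ to $\frac{18}{25}$ on this interval, where the bound of \cite{BW} gives $1-c\leq\frac1{25}$. The upper bound in Theorem \ref{thm:B} comes from the graphs of \cite{DHLP}, which are therefore asymptotically extremal.

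The two theorems can be restated in terms of thresholds. For $0<\beta<1$ let
$$\alpha_r(\beta)=\inf\left\{\alpha:\ \pi_r(\alpha)\geq\frac{\beta}{r(r-1)}\right\}.$$
This is the minimum degree needed for a $K_r$-packing to cover about $\beta\binom n2$ edges.

\begin{Corollary}\label{cor:C}
If $r\geq4$ and $0<\beta\leq\frac{r(r-2)}{2(r^2-2)}$, then $\alpha_r(\beta)=\frac{r-2}{r-1}+\frac{2\beta}{r(r-1)}$. If $\frac12\leq\beta<\frac{18}{25}$, then as $r\to\infty$,
$$\alpha_r(\beta)=1-\frac{2\sqrt{2\beta}-2\beta+o(1)}{r}.$$
\end{Corollary}

At $\beta=1$ the last expression is the lower bound on $\delta^*_{K_r}$ from \cite{DHLP}. We do not reach this case, and we prove no new bound on $\delta^*_{K_r}$ itself.

Like Garaschuk \cite{Gar} and Delcourt and Postle \cite{DP}, we work with the dual linear program. The symmetrization used in \cite{BW} does not preserve minimum degree. Instead we build a clique of small dual weight one vertex at a time, in the spirit of the greedy proofs of Tur\'an's theorem and the Caro--Wei bound. In Section \ref{sec:stat} each vertex is drawn from the stationary distribution of a Markov chain. In Section \ref{sec:close} the process also discards edges whose ends have similar non-neighbourhoods.

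\section{Fractional $K_r$-packings}\label{sec:frac}

A {\em fractional $K_r$-cover} of $G$ is a function $w:E(G)\to[0,\infty)$ such that the edges of every copy of $K_r$ have total weight at least one. We write $w(x,y)$ for the weight of $xy$, and put $w(x,y)=0$ if $xy\notin E(G)$. For $S\subseteq V(G)$ let $w(S)$ be the total weight of the edges inside $S$, and let $w(S,y)=\sum_{x\in S}w(x,y)$. The total weight of all edges is $w(G)$. By linear programming duality,
\begin{equation}\label{eq:dual}
\nu_r^*(G)=\min\{w(G):\ w\text{ is a fractional $K_r$-cover of }G\}.
\end{equation}

Our upper bounds come from the construction of \cite{DHLP}, whose case $q=r-1$ is due to Gustavsson \cite{Gus}. We include the short proof.

\begin{Lemma}\label{lem:con}
Let $q$ be an integer with $2\leq q<r$, and let $0<d\leq\frac1q$. Then
$$\pi_r(1-d)\leq\frac{1}{2(r-q)}\left(\frac1q-d\right).$$
\end{Lemma}

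\begin{proof}
Let $n$ be large, and let $D$ be the least even integer with $D\geq(\frac1q-d)n+1$. Take a complete $q$-partite graph on $n$ vertices with parts as equal as possible, and put a $D$-regular graph inside each part. The minimum degree is at least $n-\frac nq-1+D\geq(1-d)n$. A copy of $K_r$ with $n_i$ vertices in the $i$th part has $\sum_i\binom{n_i}2\geq\sum_i(n_i-1)=r-q$ edges inside the parts. There are only $Dn/2$ such edges, so $\nu_r\leq Dn/(2(r-q))$.
\end{proof}

The choice $q=r-1$ gives the right-hand side of \eqref{eq:Y}. For $r\geq6$, the choice $q=r-2$ gives a smaller value exactly when $d<\frac{r-3}{(r-1)(r-2)}$, that is, when $\frac1d>r+\frac2{r-3}$.

The lower bounds rest on the next two theorems.

\begin{Theorem}\label{thm:coverA}
Let $r\geq4$ and $r-1<\frac1d\leq r-\frac2r$. If $G$ has $n$ vertices and $\delta(G)\geq(1-d)n$, then every fractional $K_r$-cover $w$ of $G$ satisfies
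$$w(G)\geq\left(\frac1{r-1}-d\right)\frac{n^2}{2}.$$
\end{Theorem}

\begin{Theorem}\label{thm:coverB}
Let $\frac{24}{25}\leq c<1$, let $r\geq3$, and let $R\geq r+4$ be real. If $G$ has $n$ vertices and $\delta(G)\geq(1-\frac cR)n$, then every fractional $K_r$-cover $w$ of $G$ satisfies
$$w(G)\geq\frac{(1+\sqrt{1-c})^2}{2}\cdot\frac{1-4r/(R-r)^2}{1+4/(R-r)}\cdot\frac{n^2}{R^2}.$$
\end{Theorem}

They are proved in Sections \ref{sec:stat} and \ref{sec:close}. We first deduce the main results from them.

\begin{proof}[{\bf Proof of Theorem \ref{thm:A}}]
The bound on $\nu_r^*(G)$ is trivial for $\alpha=1-\frac1{r-1}$. Otherwise it follows from \eqref{eq:dual} and Theorem \ref{thm:coverA} with $d=1-\alpha$. Theorem \ref{thm:HR} and Lemma \ref{lem:con} with $q=r-1$ then give \eqref{eq:Y}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:B}}]
For $c=1$, Theorem \ref{thm:A} and Lemma \ref{lem:con} with $q=r-1$ give
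$$\frac{r-2}{2(r-1)(r^2-2)}=\pi_r\!\left(1-\frac r{r^2-2}\right)\leq\pi_r\!\left(1-\frac1r\right)\leq\frac1{2r(r-1)},$$
so the limit is $\frac12$.

Let $c<1$ and $u=\sqrt{1-c}$. Lemma \ref{lem:con} with $q=\lfloor r/(1+u)\rfloor$ gives
$$\limsup_{r\to\infty}r^2\pi_r\!\left(1-\frac cr\right)\leq\frac{(1+u)(1+u-c)}{2u}=\frac{(1+u)^2}{2}.$$
Now fix $c'\in(c,1)$ and apply Theorem \ref{thm:coverB} with $c'$ and $R=c'r/c$. By \eqref{eq:dual} and Theorem \ref{thm:HR},
$$\liminf_{r\to\infty}r^2\pi_r\!\left(1-\frac cr\right)\geq\frac{(1+\sqrt{1-c'})^2}{2}\left(\frac c{c'}\right)^2 .$$
Letting $c'$ decrease to $c$ finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:C}}]
Since $\pi_r$ is nondecreasing, the first assertion follows by solving \eqref{eq:Y} for $\alpha$. The limit in Theorem \ref{thm:B} is continuous and strictly decreasing in $c$, and it equals $\beta$ at $c=2\sqrt{2\beta}-2\beta$. This gives the second assertion, where for $\beta=\frac12$ we also use $\alpha_r(\beta)\geq1-\frac1{r-1}$.
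\end{proof}

From now on $V=V(G)$ and $\overline N(x)=V\setminus N(x)$, so that $x\in\overline N(x)$. For $f:V\to[0,\infty)$ we write $|f|=\sum_xf(x)$ and $\supp f=\{x:f(x)>0\}$.

\section{Choosing a clique by stationary distributions}\label{sec:stat}

Let $r$, $d$, $G$ and $w$ be as in Theorem \ref{thm:coverA}. Put
$$k=r-1,\qquad \xi=\frac1d-k,\qquad a=\frac{\xi}{k+\xi},\qquad b=1-\frac2r,\qquad\mu=\frac1{dn}.$$
Then $0<\xi\leq b$, $\ \frac12\leq b<1$ and $\mu n=k+\xi$.

\subsection{A random $K_{r-1}$}

Start with the constant function $f_0=\mu$ on $V$. For $j=1,\dots,k$, suppose that $0\leq f_{j-1}\leq\mu$ and $|f_{j-1}|=k+\xi-(j-1)$. For each $z\in\supp f_{j-1}$ we have
$$\sum_{y\in\overline N(z)}f_{j-1}(y)\leq\mu dn=1\leq|f_{j-1}|.$$
So we can fix a function $P_j(z,\cdot)$ with
$$0\leq P_j(z,\cdot)\leq f_{j-1},\qquad|P_j(z,\cdot)|=1,\qquad P_j(z,y)=f_{j-1}(y)\ \text{ for all }y\in\overline N(z).$$
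Then $P_j$ is the transition matrix of a Markov chain on $\supp f_{j-1}$. Let $\lambda_j$ be a stationary distribution of this chain. Draw $z_j$ from $\lambda_j$, and put
$$\rho_j=P_j(z_j,\cdot),\qquad f_j=f_{j-1}-\rho_j .$$

The function $f_j$ vanishes on $\overline N(z_1)\cup\dots\cup\overline N(z_j)$. Hence $S=\{z_1,\dots,z_k\}$ spans a $K_{r-1}$, and every $y\in\supp f_k$ extends it to a $K_r$. As $w$ is a cover,
\begin{equation}\label{eq:ext}
w(S,y)\geq1-w(S)\qquad\text{for all }y\in\supp f_k .
\end{equation}
Define $t:V\to[0,1]$ by $\E f_k(y)=\mu\,t(y)$. Since $|f_k|=\xi$, we have $\mu\sum_yt(y)=\xi$.

\begin{Lemma}\label{lem:stat}
The following hold.
\begin{enumerate}
\item[$(1)$] $\mathbb P(y\in S)=\mu(1-t(y))$ for every $y\in V$.
\item[$(2)$] $\E\,w(S)\leq\E\sum_{y}(\mu-f_k(y))\,w(S,y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Conditional on $z_1,\dots,z_{j-1}$, stationarity gives
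\begin{equation}\label{eq:stat}
\mathbb P(z_j=y)=\lambda_j(y)=\sum_z\lambda_j(z)P_j(z,y)=\E\,\rho_j(y).
\end{equation}
Take expectations, sum over $j$ and use $\sum_j\rho_j=\mu-f_k$. This proves (1).

If $i<j$, then $z_i$ is fixed under the conditioning in \eqref{eq:stat}. Therefore
$$\E\,w(z_i,z_j)=\E\sum_yw(z_i,y)\rho_j(y).$$
Sum this over all $i<j$, and add to the right-hand side the corresponding terms with $i\geq j$, which are nonnegative. This proves (2).
\end{proof}

\subsection{An auxiliary function}

In the extremal graph one expects $t(y)=a$ for all $y$. To deal with a nonconstant $t$, we shall weight each vertex $y$ by $g(t(y))$, where
$$g(0)=b\qquad\text{and}\qquad g(t)=\max\left\{b,\ 1-\frac{a^2}{t}\right\}\quad\text{for }0<t\leq1 .$$

\begin{Lemma}\label{lem:g}
For all $s,t\in[0,1]$ we have $b\leq g(t)\leq1$, $\ tg(t)\geq t-a^2$, and
\begin{equation}\label{eq:g}
(1-s)g(t)+(1-t)g(s)\leq2(1-a)^2 .
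\end{equation}
\end{Lemma}

\begin{proof}
The first two assertions are clear. Since $k=\frac{1+b}{1-b}$ and $\xi\leq b$, we have $a\leq\frac b{k+b}=\frac{b(1-b)}{1+2b-b^2}$. Also $2b(2-b)\leq1+2b-b^2$. Hence
\begin{equation}\label{eq:ab}
2a(2-b)\leq1-b .
\end{equation}
Let $X$ be the left-hand side of \eqref{eq:g}. Up to symmetry there are three cases.

Suppose that $g(s)=g(t)=b$. By \eqref{eq:ab}, $2a\leq1-b$. So $X\leq2b\leq2-4a\leq2(1-a)^2$.

Suppose that $g(s)=b<g(t)$. By the inequality of arithmetic and geometric means and \eqref{eq:ab},
$$X\leq1-\frac{a^2}t+(1-t)b\leq1+b-2a\sqrt b\leq1+b-2ab\leq2-4a\leq2(1-a)^2 .$$

Suppose that $g(s),g(t)>b$. Then $s,t>\frac{a^2}{1-b}\geq2a^2$, and so $a^2(s+t)\leq st$. Expanding and applying the Cauchy--Schwarz inequality, we get
\begin{align*}
2(1-a)^2-X&=\frac{(s-a)^2}s+\frac{(a-t)^2}t-\frac{a^2(s-t)^2}{st}\\
&\geq(s-t)^2\left(\frac1{s+t}-\frac{a^2}{st}\right)\geq0 .\qedhere
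\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:coverA}}

\begin{proof}[{\bf Proof of Theorem \ref{thm:coverA}}]
Write $g_y=g(t(y))$, and note that these numbers are not random. We estimate
$$Y=\E\sum_y\mu\,g_y\,w(S,y)$$
in two ways. By Lemma \ref{lem:stat}(1) and \eqref{eq:g},
\begin{equation}\label{eq:up}
Y=\mu^2\sum_{xy\in E(G)}w(x,y)\big[(1-t(x))g_y+(1-t(y))g_x\big]\leq2(1-a)^2\mu^2\,w(G).
\end{equation}

For a lower bound, split $\mu$ into $f_k(y)$ and $\mu-f_k(y)$. By \eqref{eq:ext}, $g_y\leq1$ and $|f_k|=\xi$,
$$\E\sum_yf_k(y)g_y\,w(S,y)\geq\mu\sum_yt(y)g_y-\xi\,\E\,w(S).$$
By $g_y\geq b$ and Lemma \ref{lem:stat}(2),
$$\E\sum_y(\mu-f_k(y))g_y\,w(S,y)\geq b\,\E\,w(S).$$
Add these two inequalities. Since $b\geq\xi$, Lemma \ref{lem:g} gives
\begin{equation}\label{eq:low}
Y\geq\mu\sum_y(t(y)-a^2)=\xi-a^2(k+\xi)=\xi(1-a).
\end{equation}
Finally, $1-a=kd$ and $\xi d=1-kd$. So \eqref{eq:up} and \eqref{eq:low} yield
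\[w(G)\geq\frac{\xi}{2(1-a)\mu^2}=\frac{\xi d\,n^2}{2k}=\left(\frac1k-d\right)\frac{n^2}2 .\qedhere\]
\end{proof}

\section{Choosing a clique while discarding edges}\label{sec:close}

Let $c$, $r$, $R$, $G$ and $w$ be as in Theorem \ref{thm:coverB}. Put
$$u=\sqrt{1-c},\qquad U=(1+u)^2,\qquad L=U-c=2u(1+u).$$
Since $0<u\leq\frac15$ and $c=(1-u)(1+u)$, we have
\begin{equation}\label{eq:const}
U<2,\qquad2L\leq c,\qquad\frac{L^2}{4U}=1-c .
\end{equation}

A {\em state} is a pair $(f,h)$ such that $f:V\to[0,\infty)$, the function $h:V\times V\to[0,1]$ is symmetric, $h(x,y)=1$ whenever $y\in\overline N(x)$, and
\begin{equation}\label{eq:deg}
h_x:=\sum_yh(x,y)f(y)\leq c\qquad\text{for all }x\in\supp f .
\end{equation}
We write $p=1-h$. Informally, $f$ measures the vertices that are still available and $p$ measures the edges that are still available.

If we choose a vertex at random and delete its non-neighbours, then two vertices with similar non-neighbourhoods tend to survive together. The edge between them is then used too often. However, deleting vertices creates room in \eqref{eq:deg}, and we use this room to discard such edges.

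\subsection{Close pairs}

Fix a state $(f,h)$. In this subsection all vertices lie in $\supp f$. Define
$$B(x,y)=\sum_zh(x,z)h(y,z)f(z),\qquad\ell(x,y)=c-B(x,y).$$
By \eqref{eq:deg}, $\ell(x,y)\geq0$.

\begin{Lemma}\label{lem:tri}
For all $x,y,z$ we have $\ell(y,z)\leq\ell(x,y)+\ell(x,z)$.
\end{Lemma}

\begin{proof}
For every $v$,
$$h(y,v)h(z,v)\geq h(x,v)h(y,v)h(z,v)\geq h(x,v)\big(h(y,v)+h(z,v)-1\big).$$
Multiplying by $f(v)$ and summing gives $B(y,z)\geq B(x,y)+B(x,z)-h_x$. Now use $h_x\leq c$.
\end{proof}

Call a pair $xy$ {\em close} if $p(x,y)>0$ and $\ell(x,y)<L$. Let
$$W(x)=\{y:\ xy\text{ is close}\},\qquad m(x)=\sum_{y\in W(x)}p(x,y)f(y).$$
The {\em leader} of a close pair is the end with the larger value of $m$, with ties broken by a fixed order on $V$. The leader has a positive value of $m$. If $xy$ is close and has leader $v$, define
$$T_z(x,y)=\begin{cases}\min\left\{1,\ \dfrac{L-\ell(x,y)}{m(v)}\right\},&\text{if }z\in W(v),\\[2mm]0,&\text{otherwise}.\end{cases}$$
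For all other pairs put $T_z(x,y)=0$. This is the proportion of the pair $xy$ that we discard if $z$ is chosen. Finally, let
$$\tau(x,y)=\sum_zp(z,x)p(z,y)T_z(x,y)f(z),\qquad\sigma(x,y)=\frac{\max\{0,\ L-\ell(x,y)-\tau(x,y)\}}{U}$$
for close pairs, and let $\tau(x,y)=\sigma(x,y)=0$ for all other pairs. The functions $T_z$, $\tau$ and $\sigma$ are symmetric in $x$ and $y$, and $0\leq\sigma\leq L/U<1$.

\begin{Lemma}\label{lem:close}
The following hold.
\begin{enumerate}
\item[$(1)$] $\sum_xp(x,y)T_z(x,y)f(x)\leq B(y,z)$ for all $y$ and $z$.
\item[$(2)$] $\sum_yp(x,y)\sigma(x,y)f(y)\leq1-c$ for all $x$.
\item[$(3)$] $2c-B(x,y)+\tau(x,y)\geq U(1-\sigma(x,y))$ whenever $p(x,y)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $T_z(x,y)>0$. Then $x\in W(y)$ and $z\in W(x)\cup W(y)$. If $z\in W(y)$, then $\ell(y,z)<L$. If $z\in W(x)$, then $\ell(y,z)<\ell(x,y)+L$ by Lemma \ref{lem:tri}. In either case, $2L\leq c$ gives
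$$B(y,z)=c-\ell(y,z)\geq c-L-\ell(x,y)\geq L-\ell(x,y).$$
The leader $v$ of $xy$ has $m(v)\geq m(y)>0$, so $T_z(x,y)\leq B(y,z)/m(y)$. Multiply by $p(x,y)f(x)$ and sum over $x\in W(y)$.

(2) Consider a close pair with leader $v$ and other end $v'$. Write $\ell$, $\tau$ and $\sigma$ for the values at this pair, and put $m=m(v)$ and $T=\min\{1,(L-\ell)/m\}$. Then
\begin{align*}
\tau&=T\sum_{z\in W(v)}p(z,v)\big(1-h(z,v')\big)f(z)\geq T\Big(m-\sum_zp(z,v)h(z,v')f(z)\Big)\\
&=T\big(m-h_{v'}+B(v,v')\big)\geq T(m-\ell).
\end{align*}
If $T=1$, then $L-\ell-\tau\leq L-m\leq\frac{L^2}{4m}$. If $T<1$, then $L-\ell-\tau\leq\frac{(L-\ell)\ell}m\leq\frac{L^2}{4m}$. So $\sigma\leq(1-c)/m$ by \eqref{eq:const}. It follows that $\sigma(x,y)\leq(1-c)/m(x)$ for every $y\in W(x)$, whichever end is the leader. Multiply by $p(x,y)f(y)$ and sum over $y\in W(x)$.

(3) The left-hand side equals $U-(L-\ell(x,y)-\tau(x,y))$. For a close pair, the claim follows from the definition of $\sigma$. For any other pair with $p(x,y)>0$, it follows from $\ell(x,y)\geq L$.
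\end{proof}

\subsection{One step of the process}

Let $(f,h)$ be a state with $M:=|f|\geq2$. For $x,z\in\supp f$, define
$$q(z,x)=p(z,x)\big(1-\sigma(z,x)\big),\qquad s(x)=\sum_z\big(1-q(z,x)\big)f(z),\qquad\kappa(x)=\frac{M-1}{M-s(x)} .$$
By Lemma \ref{lem:close}(2), $0\leq s(x)\leq h_x+1-c\leq1$. Since $1-\kappa(x)=\frac{1-s(x)}{M-s(x)}$, this gives
\begin{equation}\label{eq:kappa}
1-\frac1M\leq\kappa(x)\leq1-\frac{c-h_x}{M}\leq1 .
\end{equation}

A {\em step} chooses a vertex $z$ with probability $f(z)/M$ and replaces $(f,h)$ by $(f',h')$, where
$$f'(x)=f(x)\,q(z,x)\,\kappa(x),\qquad p'(x,y)=p(x,y)\big(1-T_z(x,y)\big),\qquad h'=1-p'$$
for $x,y\in\supp f$. All other values are left unchanged.

\begin{Lemma}\label{lem:step}
The following hold.
\begin{enumerate}
\item[$(1)$] $(f',h')$ is a state, $f'\leq f$, and $f'$ vanishes on $\overline N(z)$.
\item[$(2)$] $\E f'(x)=(1-\frac1M)f(x)$ for all $x$. Moreover, $|f|-|f'|$ lies in $[0,2]$ and has mean $1$.
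\item[$(3)$] For all $x,y\in\supp f$,
$$\E\big[p'(x,y)f'(x)f'(y)\big]\leq p(x,y)f(x)f(y)\left(1-\frac{U(1-\sigma(x,y))}{M+2}\right).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $h'\geq h$ and $f'(x)\leq p(z,x)f(x)$. So only \eqref{eq:deg} needs checking. For $y\in\supp f'$, Lemma \ref{lem:close}(1) gives
\begin{align*}
\sum_xh'(x,y)f'(x)&\leq\sum_xh(x,y)p(z,x)f(x)+\sum_xp(x,y)T_z(x,y)f(x)\\
&\leq\big(h_y-B(y,z)\big)+B(y,z)\leq c .
\end{align*}

(2) For $x\in\supp f$ we have $\E\,q(z,x)=(M-s(x))/M$. The definition of $\kappa$ now gives the formula for $\E f'(x)$, and hence $\E|f'|=M-1$. By the symmetry of $q$ and \eqref{eq:kappa},
$$0\leq|f|-|f'|\leq\sum_x\big(1-q(z,x)\big)f(x)+\sum_x\big(1-\kappa(x)\big)f(x)\leq s(z)+1\leq2 .$$

(3) We may assume that $p(x,y)>0$. Put $A=h_x+h_y-B(x,y)+\tau(x,y)\geq0$. As $q\leq p$,
$$\E\big[q(z,x)q(z,y)(1-T_z(x,y))\big]\leq\frac1M\sum_zp(z,x)p(z,y)\big(1-T_z(x,y)\big)f(z)=1-\frac AM .$$
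For $a_1,a_2,a_3\in[0,1]$ we have $(1-a_1)(1-a_2)(1-a_3)\leq(1+a_1+a_2+a_3)^{-1}$. So by \eqref{eq:kappa} and Lemma \ref{lem:close}(3),
$$\kappa(x)\kappa(y)\left(1-\frac AM\right)\leq\frac{M}{M+(c-h_x)+(c-h_y)+A}\leq\frac M{M+U(1-\sigma(x,y))} .$$
Since $U(1-\sigma(x,y))<2$, the last expression is at most $1-\frac{U(1-\sigma(x,y))}{M+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coverB}}

Put
$$M_0=\frac{R-r}2\geq2,\qquad\Lambda=\frac2U\left(1+\frac2{M_0}\right).$$
For $Z\subseteq V$ and a state $(f,h)$, define the potential
$$Q(Z,f,h)=w(Z)+\sum_yw(Z,y)f(y)+\Lambda\sum_{xy\in E(G)}w(x,y)p(x,y)f(x)f(y).$$
All three terms are nonnegative.

\begin{Lemma}\label{lem:pot}
If $M=|f|\geq M_0$ and $f$ vanishes on $Z$, then a step satisfies
$$\E\,Q(Z\cup\{z\},f',h')\leq Q(Z,f,h).$$
\end{Lemma}

\begin{proof}
With sums restricted to $\supp f$, let
$$I=\sum_yw(Z,y)f(y),\qquad J=\sum_{xy\in E(G)}w(x,y)p(x,y)\big(1-\sigma(x,y)\big)f(x)f(y).$$
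The first term of $Q$ increases by $w(Z,z)$, which has mean $I/M$. The second term becomes
$$\sum_yw(Z,y)f'(y)+\sum_yw(z,y)f'(y).$$
By Lemma \ref{lem:step}(2), the first of these sums has mean $I-I/M$. Since $\kappa\leq1$, the second has mean at most
$$\frac1M\sum_{z,y}w(z,y)q(z,y)f(z)f(y)=\frac{2J}M .$$
So the first two terms of $Q$ together increase by at most $2J/M$ in expectation. By Lemma \ref{lem:step}(3), the third term decreases in expectation by at least
\[\frac{\Lambda UJ}{M+2}=\frac{2(1+2/M_0)}{M+2}\,J\geq\frac{2J}M .\qedhere\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:coverB}}]
Start with $Z=\emptyset$ and the constant function $f=R/n$. Let $h(x,y)=1$ for $y\in\overline N(x)$ and $h(x,y)=0$ otherwise. Since $|\overline N(x)|\leq cn/R$ for all $x$, this is a state. It has $|f|=R$, and its potential is
$$Q_0=\Lambda\,\frac{R^2}{n^2}\,w(G).$$
Perform steps, each time adding the chosen vertex to $Z$. Stop as soon as $|Z|=r$ or $|f|<M_0$. Call the run {\em successful} if it ends with $|Z|=r$. By Lemma \ref{lem:step}(1), $f$ always vanishes on $\overline N(z)$ for every $z\in Z$, and so $Z$ always spans a clique.

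By Lemma \ref{lem:step}(2), $|f|+|Z|$ is a martingale. It starts at $R$ and makes at most $r$ moves, each of absolute value at most $1$. Its final value therefore has variance at most $r$. In an unsuccessful run, this final value is less than $M_0+r=R-M_0$. By Chebyshev's inequality, the run is successful with probability at least $1-r/M_0^2$.

By Lemma \ref{lem:pot}, the potential is a nonnegative supermartingale. At the end of a successful run $Z$ spans a $K_r$, so $Q\geq w(Z)\geq1$. Hence $Q_0\geq1-r/M_0^2$, that is,
$$w(G)\geq\frac U2\cdot\frac{1-r/M_0^2}{1+2/M_0}\cdot\frac{n^2}{R^2}.$$
Substituting the values of $U$ and $M_0$ gives the theorem.
\end{proof}

\section{Concluding remarks}

We have determined $\pi_r(\alpha)$ for every $r\geq4$ when $\frac1{1-\alpha}\leq r-\frac2r$. For large $r$ we have determined it asymptotically up to $\alpha=1-\frac{24}{25r}$. In both ranges the extremal value is attained by the joins of regular graphs in Lemma \ref{lem:con}.

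It remains to find where \eqref{eq:Y} first fails. For $r\geq6$, Theorem \ref{thm:A} and Lemma \ref{lem:con} confine the corresponding value of $\frac1{1-\alpha}$ to an interval of length $O(1/r)$ around $r$. For $r=4$ the gap is wider, and we do not know whether \eqref{eq:Y} holds at $\alpha=\frac34$.

The formula in Theorem \ref{thm:B} reaches the value $1$ at $c=2\sqrt2-2$, which is the constant of \cite{DHLP}. This suggests the following.

\begin{Conjecture}
The conclusion of Theorem \ref{thm:B} holds for all $c$ with $2\sqrt2-2\leq c\leq1$. Moreover, $\delta^*_{K_r}=1-\frac{2\sqrt2-2+o(1)}{r}$ as $r\to\infty$.
\end{Conjecture}

Our proof needs $c\geq\frac{24}{25}$ only for the inequality $2L\leq c$ in Lemma \ref{lem:close}(1). There it ensures that both ends of a discarded edge have room in \eqref{eq:deg}. The remaining estimates hold for all $c>2\sqrt2-2$. Thus the first part of the conjecture calls for a way to discard an edge when only one of its ends has room. The second part also requires dual weights of both signs, whereas we have used $w\geq0$ throughout.

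\end{document}
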